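# Remarks on Quantum Integration by Parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chryssomalakos' theorem that a modified trace formula yields a nontrivial invariant integral on every finite dimensional braided Hopf algebra. A dimension count shows that not every function is a total derivative, and one integration by parts then evaluates the formula. Invariance, nontriviality and uniqueness are obtained together.

## 1 Introduction

Every finite dimensional Hopf algebra has a nonzero invariant integral [2], but the natural trace formula for it can vanish identically. Chryssomalakos [1] modified the formula so that it returns the integral multiplied by a delta function. His main theorem is that this prescription is nontrivial for every finite dimensional braided Hopf algebra (FDBHA).

Two kinds of proof are in use. The direct ones start from the formula and verify its properties one at a time. This is the method of [1] and, without braiding, of Kuperberg [3] and Van Daele [4]; see also [5, 6, 7]. The others go through the structure theorem for Hopf modules, as do Lyubashenko [8], Takeuchi [9], and Bespalov, Kerler, Lyubashenko and Turaev [10].

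Here we first obtain a nondegenerate integral by counting dimensions, and then test the formula against it. Both steps rest on one rule for moving a function past a derivative. We need no Hopf modules, no Hopf structure on the dual, no invariance calculation for the formula and no evaluation of its trace. The only result quoted in the proof is that the antipode reverses products.

Section 2 fixes the notation. Section 3 recalls integrals and shows the idea without braiding. Section 4 contains the theorem, its proof and some consequences, including the integral on the quantum superplane. Section 5 compares the argument with earlier ones.

## 2 Hopf Algebras

We work in a braided category of vector spaces over a field $k$. Objects are vector spaces with extra structure, morphisms are linear maps, and the tensor product is the usual one. This includes the modules over a quasitriangular Hopf algebra, and the comodules over a dual quasitriangular one, used in [1]. The braidings $\Psi_{V,W}:V\otimes W\to W\otimes V$ are invertible, equal the identity when $V$ or $W$ is $k$, and satisfy

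$$
\Psi_{U\otimes V,W}=(\Psi_{U,W}\otimes\mathrm{id})(\mathrm{id}\otimes\Psi_{V,W}),\qquad
\Psi_{U,V\otimes W}=(\mathrm{id}\otimes\Psi_{U,W})(\Psi_{U,V}\otimes\mathrm{id}). \tag{1}
$$

They are *natural*: $\Psi(\alpha\otimes\beta)=(\beta\otimes\alpha)\Psi$ for morphisms $\alpha,\beta$.

Let $\mathcal X$ be a FDBHA of dimension $n$. Its product $m$, unit, coproduct $\Delta(a)=a_{(1)}\otimes a_{(2)}$, counit $\epsilon$ and antipode $S$ are morphisms. They obey the usual axioms, with $\Delta$ multiplicative for the associative product

$$
(a\otimes b)(c\otimes d)=(m\otimes m)\big(a\otimes\Psi(b\otimes c)\otimes d\big). \tag{2}
$$

Write $\mathcal D=\mathcal X^*$, and let $\{f^i\}$, $\{e_i\}$ be dual bases of $\mathcal X$, $\mathcal D$. Repeated indices are summed. As in [1], $S$ is invertible, and both the pairing $\mathrm{ev}(x\otimes a)=\langle x,a\rangle$ and the canonical element $f^i\otimes e_i:k\to\mathcal X\otimes\mathcal D$ are morphisms. Ordinary Hopf algebras are the case in which $\Psi$ is the flip.

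The antipode satisfies $Sm=m\Psi(S\otimes S)$, $S(1)=1$ and $\epsilon S=\epsilon$ [11, §2]. It follows that

$$
m\Psi^{-1}\big(S^{-1}(a_{(1)})\otimes a_{(2)}\big)=\epsilon(a)1, \tag{3}
$$

since $S$ sends the left side to $a_{(1)}S(a_{(2)})$.

## 3 Integration on Hopf Algebras

### 3.1 Background

The definitions in this subsection apply with or without braiding. For $a\in\mathcal X$ and $x\in\mathcal D$, define linear operators on $\mathcal X$ by

$$
L_a c=ac,\qquad \partial_x c=\langle x,c_{(1)}\rangle\,c_{(2)} .
$$

By coassociativity,

$$
\partial_x\partial_y=\partial_{yx},\qquad\text{where }\ \langle yx,c\rangle=\langle y,c_{(1)}\rangle\langle x,c_{(2)}\rangle . \tag{4}
$$

A *delta function* is an element $\delta\in\mathcal X$ with $a\delta=\epsilon(a)\delta$ for all $a$. A *left integral* is a linear functional $\lambda$, not necessarily a morphism, with $c_{(1)}\lambda(c_{(2)})=\lambda(c)1$ for all $c$. Equivalently,

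$$
\lambda\circ\partial_x=\langle x,1\rangle\,\lambda\qquad\text{for all }x\in\mathcal D. \tag{5}
$$

Put $\mathcal D^+=\{x:\langle x,1\rangle=0\}$. Let $W$ be the space of *total derivatives*, spanned by the $\partial_xc$ with $x\in\mathcal D^+$ and $c\in\mathcal X$. Since $\mathcal D=k\epsilon\oplus\mathcal D^+$ and $\partial_\epsilon=\mathrm{id}$, the left integrals are exactly the functionals vanishing on $W$.

### 3.2 The modified trace formula

For an ordinary Hopf algebra $\mathcal A$, the operator in question is

$$
\Theta(c)=\partial_{e_i}\big(S^{-2}(f^i)\,c\big),\qquad\text{that is,}\qquad
\langle x,\Theta(c)\rangle=\langle e_ix,\,S^{-2}(f^i)\,c\rangle . \tag{6}
$$

The other three versions in [1, §3.2] are

$$
\langle xS^{-2}(e_i),cf^i\rangle,\qquad \langle xS^{2}(e_i),f^ic\rangle,\qquad \langle e_ix,cS^{2}(f^i)\rangle .
$$

They are (6) for $\mathcal A^{\mathrm{op,cop}}$, $\mathcal A^{\mathrm{cop}}$ and $\mathcal A^{\mathrm{op}}$, whose antipodes are $S$, $S^{-1}$ and $S^{-1}$. The theorem below therefore covers all four.

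The idea of the proof is visible already here. A left integral obeys the rule of integration by parts, $\lambda(a\,\partial_xc)=\langle x,S(a_{(1)})\rangle\lambda(a_{(2)}c)$, proved in (12) below. Hence

$$
\lambda\big(a\,\Theta(c)\big)=\lambda\big(a_{(2)}S^{-1}(a_{(1)})\,c\big)=\epsilon(a)\lambda(c).
$$

If the form $\lambda(ac)$ is nondegenerate, this line determines $\Theta$ completely.

## 4 Integration on Braided Hopf Algebras

### 4.1 The invariant integral

In the braided case the two legs of the canonical element must cross. Set

$$
x_j\otimes b^j=\Psi_{\mathcal D,\mathcal X}^{-1}\big(S^{-2}(f^i)\otimes e_i\big),\qquad
\Theta(c)=\partial_{x_j}(b^jc). \tag{7}
$$

This is the integral $\langle\!\langle c\rangle\!\rangle^L$ of [1, §4.2.2] in algebraic notation (see section 5 for the transcription). It is a composite of morphisms, so it passes through crossings, as required in [1].

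**Theorem.** *For every FDBHA there are a left integral $\lambda$ and a delta function $\delta$ such that*

$$
\Theta(c)=\lambda(c)\,\delta\quad\text{for all }c,\qquad \lambda(\delta)=1 .
$$

*In particular, $\Theta$ is invariant and nontrivial. Moreover, the form $\lambda(ac)$ is nondegenerate, every left integral is a multiple of $\lambda$, and every delta function is a multiple of $\delta$.*

This contains Lemmas 1, 2 and 6 of [1]. The next two subsections give the whole proof.

### 4.2 Counting total derivatives

The antipode axiom gives $1\otimes a=(S(a_{(1)})\otimes1)\Delta(a_{(2)})$. Multiplying on the right by $\Delta(c)$, we get

$$
(1\otimes a)\,\Delta(c)=\big(S(a_{(1)})\otimes1\big)\,\Delta(a_{(2)}c). \tag{8}
$$

Write $\Psi(a\otimes x)=\tilde x\otimes\tilde a$, with a sum understood. By (1) and naturality for $\mathrm{ev}$,

$$
(\mathrm{ev}\otimes\mathrm{id})\big(\tilde x\otimes\Psi(\tilde a\otimes b)\big)
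=(\mathrm{ev}\otimes\mathrm{id})\,\Psi_{\mathcal X,\mathcal D\otimes\mathcal X}(a\otimes x\otimes b)
=\langle x,b\rangle\,a . \tag{9}
$$

Now put $\tilde a$ for $a$ in (8) and pair the first tensor factor with $\tilde x$. By (2) and (9) the left side becomes $\langle x,c_{(1)}\rangle\,a\,c_{(2)}$. We obtain the reordering rule

$$
a\,\partial_xc=\big\langle\tilde x,\;S(\tilde a_{(1)})\,(\tilde a_{(2)}c)_{(1)}\big\rangle\;(\tilde a_{(2)}c)_{(2)} . \tag{10}
$$

It expresses $L_a\partial_x$ as a sum of operators $\partial_yL_b$, with $y=\langle\tilde x,S(\tilde a_{(1)})\,\cdot\,\rangle$ and $b=\tilde a_{(2)}$.

**Lemma 1.** *Every linear operator $T$ on $\mathcal X$ is a sum of operators $\partial_yL_b$.*

*Proof:* Put $T'(c)=T(c_{(1)})S(c_{(2)})$. Then

$$
T(c)=T'(c_{(1)})\,c_{(2)}=T'(f^i)\,\partial_{e_i}c .
$$

Reorder each term by (10). $\Box$

**Lemma 2.** *There is a left integral $\lambda$ for which the form $\lambda(ac)$ is nondegenerate.*

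*Proof:* The space of linear maps $\mathcal X\to W$ is spanned by operators $\partial_xT$ with $x\in\mathcal D^+$ and $T$ of rank one. By Lemma 1 and (4), these lie in the span of the $\partial_zL_b$ with $z\in\mathcal D^+$ and $b\in\mathcal X$. Therefore

$$
n\dim W\le (n-1)\,n .
$$

So $W\ne\mathcal X$, and there is a left integral $\lambda\neq0$.

Since $\lambda\ne0$, every functional has the form $\lambda\circ T$. By Lemma 1 and (5), it then has the form $\lambda\circ L_a$. Thus $a\mapsto\lambda\circ L_a$ maps $\mathcal X$ onto $\mathcal X^*$, and so is bijective. $\Box$

### 4.3 Integration by parts

**Lemma 3.** *For every left integral $\lambda$ and all $a,c\in\mathcal X$,*

$$
\lambda\big(a\,\Theta(c)\big)=\epsilon(a)\,\lambda(c). \tag{11}
$$

*Proof:* Let $g:\mathcal D\otimes\mathcal X\to\mathcal X$ be the morphism $g(x\otimes a)=\langle x,S(a_{(1)})\rangle a_{(2)}$. Applying $\lambda$ to (10) gives

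$$
\lambda(a\,\partial_xc)=\lambda\big(g\Psi(a\otimes x)\cdot c\big). \tag{12}
$$

It therefore suffices to show that $g\Psi(a\otimes x_j)\cdot b^j=\epsilon(a)1$.

The tensor $x_j\otimes b^j$ is a morphism $k\to\mathcal D\otimes\mathcal X$. By naturality, $\Psi_{\mathcal X,\mathcal D\otimes\mathcal X}$ sends $a\otimes x_j\otimes b^j$ to $x_j\otimes b^j\otimes a$. Using the second of (1), and then (7) with the first of (1), we find

$$
\begin{aligned}
\Psi(a\otimes x_j)\otimes b^j
&=(\mathrm{id}\otimes\Psi_{\mathcal X,\mathcal X}^{-1})(x_j\otimes b^j\otimes a)\\
&=\Psi^{-1}_{\mathcal D\otimes\mathcal X,\mathcal X}\big(S^{-2}(f^i)\otimes e_i\otimes a\big).
\end{aligned} \tag{13}
$$

Apply $g\otimes\mathrm{id}$. Naturality gives

$$
g\Psi(a\otimes x_j)\otimes b^j
=\Psi^{-1}\big(S^{-2}(f^i)\otimes g(e_i\otimes a)\big)
=\Psi^{-1}\big(S^{-1}(a_{(1)})\otimes a_{(2)}\big).
$$

By (3), multiplying the two factors yields $\epsilon(a)1$. $\Box$

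*Proof of the Theorem:* Take $\lambda$ from Lemma 2. Let $\delta$ be the unique element with $\lambda(a\delta)=\epsilon(a)$ for all $a$. Then $\lambda(\delta)=1$, and nondegeneracy turns (11) into $\Theta(c)=\lambda(c)\delta$. It likewise turns $\lambda(ab\delta)=\epsilon(a)\epsilon(b)$ into $b\delta=\epsilon(b)\delta$.

If $\delta'$ is any delta function, then $\lambda(a\delta')=\epsilon(a)\lambda(\delta')$, so $\delta'=\lambda(\delta')\delta$. If $\lambda'$ is any left integral, then (11) with $a=1$ gives $\lambda'=\lambda'\circ\Theta=\lambda'(\delta)\lambda$. $\Box$

### 4.4 Further properties

We record two consequences. First, applying $\epsilon$ to $\Theta(c)$ gives an unmodified trace,

$$
\langle x_j,b^jc\rangle=\epsilon(\delta)\,\lambda(c).
$$

This trace vanishes identically exactly when $\epsilon(\delta)=0$.

Second, we recover the normalization from which [1] infers nontriviality:

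$$
\big\langle x_j,\Theta(S(b^j))\big\rangle=1 . \tag{14}
$$

Without braiding it reads $\lambda(S^{-1}\delta)=1$. To prove it, put $t=S^{-1}(\delta)$. The theorem and naturality give $m\Psi(\Theta\otimes\mathrm{id})=(\epsilon\otimes\Theta)\Psi=\Theta\otimes\epsilon$. Hence $S(ta)=m\Psi(\delta\otimes S(a))=\epsilon(a)\delta$, that is, $ta=\epsilon(a)t$. Taking $a=t$ and $c=\delta$ in (12) now gives

$$
\lambda(t)\,\langle x,\delta\rangle=\mathrm{ev}\,\Psi(\delta\otimes x).
$$

So applying $\mathrm{ev}\otimes\mathrm{id}$ to (13), with $a=\delta$, yields $\lambda(t)\langle x_j,\delta\rangle b^j=S^{-2}(\delta)$. In particular $\lambda(t)\neq0$. Apply $\lambda\circ S$ and cancel $\lambda(t)$ to obtain (14).

### 4.5 Integration on the quantum superplane

The $N$-dimensional quantum superplane of [1, §4.1] is graded by degree in the coordinates $\xi_i$. Its top component is the line spanned by $\xi_1\cdots\xi_N$. Every $\xi_i$ annihilates this element, so we may normalize $\delta=\xi_1\cdots\xi_N$.

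Give $\mathcal D$ the opposite grading. All maps in (7) then preserve total degree, and the theorem gives

$$
\Theta(\xi_{i_1}\cdots\xi_{i_r})=0\quad(r<N),\qquad \Theta(\xi_1\cdots\xi_N)=\xi_1\cdots\xi_N .
$$

This is the Berezin integral, which [1, §4.3] obtains by evaluating a $q$-binomial sum.

## 5 Remarks on Earlier Proofs

**The direct proofs.** Kuperberg's unbraided proof, as presented in [5, Theorem 1], consists of four calculations: invariance of the operator at its input, invariance at its output, the value of its trace, and uniqueness. In [1], braided nontriviality has its own diagrammatic calculation, and invariance of the modified formula is left to analogy with the unmodified one. Uniqueness, which justifies writing the output as a number times a fixed delta function, is proved there only without braiding and when the integral of $1$ is nonzero.

In the proof above, the formula enters one calculation, Lemma 3, and all these properties are read off from (11). The braiding adds only the naturality steps in (9) and Lemma 3.

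**The Hopf module proofs.** These construct a Hopf module structure on the dual, verify its compatibility condition, and invoke the structure theorem. To reach the explicit formula one must then work out the resulting projector, as in [10]. Lemmas 1 and 2 take the place of that theory. The dimension count does use the setting of [1], vector spaces over a field, whereas [10] also treats abstract rigid braided categories with split idempotents.

**The transcription.** In [1] the braided formula is displayed as a diagram. The copy I worked from lacked that figure, so (7) follows the accompanying text. Ignoring the braiding and substituting $\Delta\to\Delta'$, $S\to S^{-1}$, as prescribed there, turns (7) into $\langle xS^2(e_i),f^ic\rangle$, the stated starting point of [1]. The crossing $\Psi^{-1}$ is the one used in [1, §§4.2.2–4.2.3].

Nontriviality does not depend on these conventions. With either crossing and any power of $S$ in (7), naturality gives $\langle x_j,1\rangle b^j=1$. Then (5) gives $\lambda\circ\Theta=\lambda\ne0$.

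### Acknowledgements

The statements in the theorem are known [1, 8, 9, 10], and several ingredients of the proof are borrowed.

- Identity (8) and integration by parts, often called strong invariance, are standard.
- Lemma 1 expresses the familiar fact that the Heisenberg double, or Weyl algebra, is a full matrix algebra. As I recall it, this underlies Nill's treatment of unbraided integrals [6]. A related reordering argument is the first proof of Lemma 1 in [1]. For braided Hopf algebras, injectivity of maps of the type $a\otimes x\mapsto L_a\partial_x$ appears in [12].
- The closest antecedents of Lemma 3 are Radford's trace formula [7] and Remark 1 of [5], which recover the unbraided operator from an integral and a delta function already known to exist.

What I offer as new is the braided proof formed by the count in Lemma 2 and the single test (11). I have not found it in the literature I consulted.
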